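\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{tcolorbox}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{goal}{Research Goal}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\wlp}{\widehat{\mathcal{LP}}}
\newcommand{\vlp}{\overrightarrow{\mathcal{LP}}}
\newcommand{\balls}{\overrightarrow{\mathcal{B}}}
\newcommand{\eps}{\epsilon}

\title{VC Set Systems in Minor-free (Di)Graphs\\ from One Shortest Path Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le and Wulff-Nilsen~\cite{LW24} proved that a set system recording distance differences in a $K_h$-minor-free graph has VC dimension at most $h-1$. Karczmarz and Zheng~\cite{KZ25} later reached the same bound for digraphs. We give a shorter proof, which also leads to the optimal bound:
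\begin{enumerate}
\item We prove the theorem for graphs and digraphs together by deleting the root of one shortest path tree. The remaining subtrees are the branch sets of a clique minor. The argument is a stripped-down form of the Voronoi contractions used for systems of balls. Any shortest path tree works, and there is no perturbation, tie-breaking rule or case analysis.
\item By giving the base terminal a subtree of its own, we lower the bound to $h-2$. In planar graphs this is $3$, wherever the terminals lie.
\item We show that $h-2$ is attained for every $h\geq 3$ by an unweighted undirected graph.
\end{enumerate}
\end{abstract}

\section{Introduction}

Fast algorithms for distance problems in planar graphs usually depend on a drawing of the graph, and a $K_h$-minor-free graph need not have one. VC dimension has proved to be a good substitute. Chepoi, Estellon, and Vax\`es~\cite{CEV07} bounded the VC dimension of balls, and Ducoffe, Habib, and Viennot~\cite{DHV20} turned that bound into a truly subquadratic diameter algorithm. Li and Parter~\cite{LP19} found a second set system, which records differences of distances to the vertices of a face in a planar graph.

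Le and Wulff-Nilsen~\cite{LW24} brought the two lines together. Their main theorem bounds the VC dimension of a variant of the Li-Parter system for arbitrary terminals in a minor-free graph. It underlies their algorithms for the Wiener index and for exact distance oracles, and it has since been used to construct coresets~\cite{KLNPTV26}. Its proof takes several pages, spent mostly on the ways in which shortest paths can meet.

\begin{tcolorbox}[colback=white]
\begin{goal}
Obtain the clique minor from a shattered set without controlling how shortest paths intersect or how ties between them are resolved.
\end{goal}
\end{tcolorbox}

\subsection{VC Set Systems and Known Proofs}\label{subsec:known}

A family $\mathcal{F}$ of subsets of a ground set \emph{shatters} a set $Y$ if each subset of $Y$ equals $F\cap Y$ for some $F\in\mathcal{F}$. Its \emph{VC dimension} is the maximum size of a shattered set. We write $d(u\to v)$ for the distance from $u$ to $v$, and $[q]$ for $\{1,\ldots,q\}$.

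\begin{definition}[Le and Wulff-Nilsen~\cite{LW24}]\label{def:LP}
Fix an edge-weighted graph or digraph $G$, a sequence $S=\langle s_0,\ldots,s_{k-1}\rangle$ of its vertices, and a set $M\subseteq\mathbb{R}$. To each vertex $v$ that can reach $s_0$, associate
\[
X_v=\{(i,\Delta)\in[k-1]\times M:\ d(v\to s_i)-d(v\to s_0)\leq\Delta\}.
\]
The family of these sets is called $\wlp_{G,M}(S)$ if $G$ is undirected and $\vlp_{G,M}(S)$ if $G$ is directed.
\end{definition}

We ask that $v$ reach $s_0$ so that the differences are defined. Remark~\ref{rm:infinite} covers the remaining vertices. The following are Theorems 3 and 4 of~\cite{LW24}.

\begin{theorem}[Le and Wulff-Nilsen~\cite{LW24}]\label{thm:LW}
For all $S$ and $M$, the VC dimension of $\wlp_{G,M}(S)$ is at most $h-1$ when $G$ is a $K_h$-minor-free graph, and that of $\vlp_{G,M}(S)$ is at most $h^2$ when $G$ is a $K_h$-minor-free digraph.
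\end{theorem}

\paragraph{Proofs by bunches of paths.}
The proof in~\cite{LW24} follows the scheme used for balls in~\cite{CEV07,BT15}. It perturbs the weights by the Isolation Lemma and picks an extremal meeting vertex for each pair of terminals. The paths from one terminal to its meeting vertices form a \emph{bunch}, and three claims about intersecting paths show that the bunches can be contracted to a clique. Digraphs and directed balls each receive a separate proof. Karczmarz and Zheng~\cite{KZ25} unified these systems by viewing $d(v\to s_0)$ as a radius and the elements of $M$ as shifts of that radius, and they improved $h^2$ to $h-1$. We adopt their viewpoint. Their construction of the minor follows that of~\cite{LW24}.

\paragraph{Proofs by Voronoi cells.}
The arguments closest to ours come from covering problems. Browne and Chang~\cite[Section 3]{BC26} contract the Voronoi cells of a family of balls in a digraph, and show that the balls containing any given vertex induce a connected subgraph of the result. They trace a similar idea to earlier work of Le. Their proof attaches a pendant node to each center to equalize the radii, and perturbs the weights to make nearest centers unique. It then checks that the cells are connected, applies the triangle inequality along a shortest path, and shows that the pendant nodes created no new minor.

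Their theorem is not phrased in terms of VC dimension, but the bound $h-1$ can be derived from it: reverse the edges, and attach one more pendant edge at each relevant vertex $v$ to absorb the term $d(v\to s_0)$. This is the shortest route to Theorem~\ref{thm:LW} that we can extract from the literature. Zhou, Cao, and Zhang~\cite[Section 4.1]{ZCZ26} give a related argument for ordinary balls in undirected graphs with positive weights. They resolve ties by ordering the sites, and verify that this rule is consistent along shortest paths.

\subsection{Our Results and Techniques}

Our main result contains both parts of Theorem~\ref{thm:LW} and improves on them.

\begin{restatable}{theorem}{MainThm}\label{thm:main}
Let $G$ be an edge-weighted $K_h$-minor-free graph or digraph. For all $S$ and $M$, the system $\wlp_{G,M}(S)$, respectively $\vlp_{G,M}(S)$, has VC dimension at most $h-2$.
\end{restatable}

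For each element $(i,\Delta)$ of a shattered set, we add an edge of weight $-\Delta$ from $s_i$ to a new sink. We take any shortest path tree into the sink and delete its root. The pieces are disjoint, connected, and contained in $G$ by construction. That they are nonempty and pairwise adjacent follows from one fact: \emph{a walk to the sink does not get longer if it switches to the tree halfway.}

The pieces are additively weighted Voronoi cells, and computing Voronoi cells from an auxiliary root is a standard device~\cite{Mehlhorn88,Erwig00}. The switching step plays the role of the triangle inequality in~\cite{BC26,ZCZ26}. The simplification is that, once the cells are \emph{defined} by a tree, no other step of those proofs is needed. There are no pendant nodes to add and later remove, no ties to resolve, and no connectivity statement to prove. Unlike in~\cite{LW24,KZ25}, the paths that witness shattering are not used to build the branch sets, so they may cross freely.

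The step from $h-1$ to $h-2$, which we have not seen elsewhere, takes a few more lines. It treats $s_0$ as one more terminal. The same lemma also gives the theorem of~\cite{LW24} on the system $\balls(G)$ of all balls $\{u: d(v\to u)\leq r\}$, whose undirected case is due to~\cite{CEV07,BT15}.

\begin{restatable}{theorem}{BallThm}\label{thm:balls}
For every edge-weighted $K_h$-minor-free graph or digraph $G$, the VC dimension of $\balls(G)$ is at most $h-1$.
\end{restatable}

Section~\ref{subsec:apps} records two consequences of the improved bound. Our last result shows that no further improvement is possible.

\begin{restatable}{theorem}{LowerThm}\label{thm:lower}
For every $h\geq3$ there are a connected, unweighted, undirected $K_h$-minor-free graph $G$ and a sequence $S$ such that $\wlp_{G,\{0\}}(S)$ has VC dimension $h-2$.
\end{restatable}

\section{Preliminaries}

All graphs are finite, and $V$ is the vertex set of $G$. A digraph may have parallel edges and arbitrary real weights, provided that no cycle has negative length. An undirected graph has non-negative weights, and we regard each of its edges as two opposite directed edges. It therefore suffices to prove the upper bounds for digraphs. Walks follow edge directions, and $d(u\to v)=\infty$ if there is no walk from $u$ to $v$.

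Connectivity and minors ignore directions. A \emph{$K_q$-minor} consists of $q$ disjoint nonempty connected sets of vertices, the \emph{branch sets}, with an edge between every two of them.

A \emph{shortest path tree into $z$} is a tree directed towards $z$ that spans the vertices that can reach $z$, and in which the path from each vertex $x$ to $z$ has length $d(x\to z)$. Such a tree always exists. Indeed, call an edge $x\to y$ of weight $w$ \emph{tight} if $d(x\to z)=w+d(y\to z)<\infty$. Shortest paths to $z$ consist of tight edges, so a backward search from $z$ along tight edges finds all the required vertices. The weights along each path of the search tree telescope.

\section{VC Dimension of (Di)Graphs and Applications}

\subsection{A Clique Minor from One Tree}

\begin{lemma}\label{lm:tree}
Let $G$ be an edge-weighted digraph and $I$ a finite set. For each $i\in I$, let $t_i\in V$ and $\Delta_i\in\mathbb{R}$. For $v\in V$ and $r\in\mathbb{R}$, put
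\[
Z(v,r)=\{i\in I:\ d(v\to t_i)\leq r+\Delta_i\}.
\]
If every subset of $I$ of size one or two has the form $Z(v,r)$, then $G$ has a $K_{|I|}$-minor with branch sets $V_i\ni t_i$, $i\in I$.
\end{lemma}

\begin{proof}
Add a vertex $z$ and, for each $i\in I$, an edge $e_i=(t_i\to z)$ of weight $-\Delta_i$. No edge leaves $z$, so no cycle is created. By construction,
\begin{equation}\label{eq:walk}
i\in Z(v,r)\iff\text{some walk from $v$ to $z$ of length at most $r$ ends with $e_i$.}
\end{equation}
Let $T$ be any shortest path tree into $z$, and let $V_i$ be the set of vertices whose path in $T$ ends with $e_i$. The nonempty sets $V_i$ are the components of $T-z$, so they are disjoint and connected in $G$.

Consider a nonempty set $A=Z(v,r)$, and for each $i\in A$ choose a walk $W_i$ as in~\eqref{eq:walk}. Any vertex $x\neq z$ of $W_i$ can reach $z$, so it lies in some $V_j$. Follow $W_i$ up to $x$, and $T$ from there on. This walk is no longer than $W_i$ and ends with $e_j$, so $j\in A$ by~\eqref{eq:walk}. Hence the walks $W_i-z$, which all start at $v$, form a connected subgraph of $G$ that contains $\{t_i:i\in A\}$ and lies inside $\bigcup_{j\in A}V_j$.

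For $A=\{i\}$, this says that $t_i\in V_i$. For $A=\{i,j\}$, it gives a connected subgraph inside $V_i\cup V_j$ that meets both sets, and therefore an edge between them.
\end{proof}

\subsection{VC Dimension of \texorpdfstring{$\wlp_{G,M}$ and $\protect\vlp_{G,M}$}{the Li-Parter Systems}}

\MainThm*

\begin{proof}
Let $\{(a_1,\Delta_1),\ldots,(a_q,\Delta_q)\}$ be a shattered set of size $q$, and put $t_i=s_{a_i}$. For each $A\subseteq[q]$ there is a vertex $v_A$ such that, with $r_A=d(v_A\to s_0)$,
\begin{equation}\label{eq:shatter}
d(v_A\to t_i)\leq r_A+\Delta_i\iff i\in A\qquad\text{for all }i\in[q].
\end{equation}
Lemma~\ref{lm:tree} with $I=[q]$ gives a $K_q$-minor. Thus $q\leq h-1$, which already proves Theorem~\ref{thm:LW}.

To gain one more branch set, choose $\eps>0$ so small that~\eqref{eq:shatter} remains true when every $r_A$ is replaced by $r_A+\eps$. This is possible because only finitely many strict inequalities have to be preserved. Now take $I=\{0\}\cup[q]$, with $t_0=s_0$ and $\Delta_0=-\eps$. Then $0\in Z(v_A,r)$ exactly when $r\geq r_A+\eps$, so
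\[
Z(v_A,r_A)=A\qquad\text{and}\qquad Z(v_A,r_A+\eps)=A\cup\{0\}.
\]
Every subset of $I$ occurs, so Lemma~\ref{lm:tree} gives a $K_{q+1}$-minor. Hence $q\leq h-2$.
\end{proof}

\begin{remark}\label{rm:infinite}
The definition in~\cite{LW24} ranges over all vertices and does not discuss infinite distances. If vertices $v$ with $d(v\to s_0)=\infty$ are admitted, one must decide whether $\infty-\infty\leq\Delta$ holds. The bound $h-1$ follows under either choice.
\begin{itemize}
\item If it does not hold, then such an $X_v$ consists of the pairs $(i,\Delta)$ for which $v$ reaches $s_i$. When $v_A$ is a vertex of this kind, \eqref{eq:shatter} is true for any large enough real $r_A$. The first paragraph of the proof then applies.
\item If it holds, then such an $X_v$ is the whole ground set. This set is never needed for a trace that omits an element. So removing one element from a shattered set leaves a set shattered by the system of Definition~\ref{def:LP}, and the dimension is at most $(h-2)+1$.
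\end{itemize}
\end{remark}

\subsection{VC Dimension of \texorpdfstring{$\protect\balls(G)$}{Balls}}

\BallThm*

\begin{proof}
If balls shatter a set $\{t_1,\ldots,t_q\}$ of $q$ vertices, then Lemma~\ref{lm:tree} with all $\Delta_i=0$ gives a $K_q$-minor.
\end{proof}

\subsection{Applications}\label{subsec:apps}

The undirected algorithms of~\cite{LW24} use VC dimension to count \emph{patterns}, the vectors with entries $d(v\to s_i)-d(v\to s_0)$ for $i\in[k-1]$. With Theorem~\ref{thm:main}, their counting argument gives the exponent $h-2$ in place of $h-1$.

\begin{corollary}\label{cor:patterns}
Fix $h$. Let $G$ be a connected, unweighted, undirected $K_h$-minor-free graph, and let $D\geq1$ be an integer such that all $k$ terminals are within distance $D$ of $s_0$. Then there are $O((kD)^{h-2})$ distinct patterns.
\end{corollary}

\begin{proof}
By the triangle inequality, all entries lie in $M=\{-D,\ldots,D\}$. The set $X_v$ determines the pattern of $v$, since entry $i$ is the least $\Delta$ with $(i,\Delta)\in X_v$. By the Sauer--Shelah Lemma~\cite{Sauer72,Shelah72}, a family of VC dimension at most $p$ on $N$ elements has at most $\sum_{j\leq p}\binom{N}{j}$ members. Take $p=h-2$ and $N=(k-1)(2D+1)$.
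\end{proof}

Le and Wulff-Nilsen observed that their branch sets contain terminals, and deduced the bound $3$ for terminals on a face. The same observation now gives $2$.

\begin{corollary}\label{cor:face}
If $G$ is a plane graph or digraph and $S$ lies on one face, then the system of Definition~\ref{def:LP} has VC dimension at most $2$.
\end{corollary}

\begin{proof}
From a shattered set of size $3$, the proof of Theorem~\ref{thm:main} produces a $K_4$-minor with a vertex of $S$ in every branch set. Place a new vertex in the face and join it to all of $S$. The result is planar and has a $K_5$-minor, which is impossible.
\end{proof}

\section{Lower Bound for the VC Dimension of \texorpdfstring{$\wlp_{G,M}$}{the Li-Parter System}}

\LowerThm*

\begin{proof}
Let $q=h-2$ and $S=\langle s_0,\ldots,s_q\rangle$. Join $s_0$ to $s_1,\ldots,s_q$. For every nonempty $A\subseteq[q]$, add a vertex $v_A$ adjacent to exactly the vertices $s_i$ with $i\in A$.

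Every edge has an end in $\{s_1,\ldots,s_q\}$. Among any $h$ disjoint vertex sets, two avoid these $q$ vertices, and no edge joins those two. So $G$ is $K_h$-minor-free.

The distance from $v_A$ to $s_0$ is $2$. For $i\in[q]$, the distance from $v_A$ to $s_i$ is $1$ if $i\in A$ and $3$ otherwise. Hence $X_{v_A}=A\times\{0\}$. Also $X_{s_0}=\emptyset$, so the whole ground set $[q]\times\{0\}$ is shattered.
\end{proof}

Replacing each edge by two opposite edges gives the same lower bound for $\vlp_{G,M}(S)$.

\section{Conclusion}

All three upper bounds on VC dimension in~\cite{LW24} follow from one shortest path tree, and for the systems of Definition~\ref{def:LP} the exact worst-case value is $h-2$. Better pattern counts will therefore need information beyond this dimension. For a face of an unweighted planar graph, Fredslund-Hansen, Mozes, and Weimann~\cite{FMW26} obtained a tight count in this way, using a forbidden configuration together with a constraint on the sum of the entries. Does their argument have a counterpart for arbitrary terminals in minor-free graphs?

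\begin{thebibliography}{KLN+26}

\bibitem[BC26]{BC26}
R.~Browne and H.-C.~Chang.
Single-criteria metric $r$-dominating set problem via minor-preserving support.
In \emph{SoCG}, 2026. arXiv:2604.00219.

\bibitem[BT15]{BT15}
N.~Bousquet and S.~Thomass\'e.
VC-dimension and Erd\H{o}s--P\'osa property.
\emph{Discrete Mathematics}, 338(12):2302--2317, 2015.

\bibitem[CEV07]{CEV07}
V.~Chepoi, B.~Estellon, and Y.~Vax\`es.
Covering planar graphs with a fixed number of balls.
\emph{Discrete \& Computational Geometry}, 37(2):237--244, 2007.

\bibitem[DHV20]{DHV20}
G.~Ducoffe, M.~Habib, and L.~Viennot.
Diameter computation on $H$-minor free graphs and graphs of bounded (distance) VC-dimension.
In \emph{SODA}, pages 1905--1922, 2020.

\bibitem[Erw00]{Erwig00}
M.~Erwig.
The graph Voronoi diagram with applications.
\emph{Networks}, 36(3):156--163, 2000.

\bibitem[FMW26]{FMW26}
V.~Fredslund-Hansen, S.~Mozes, and O.~Weimann.
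A tight bound for facial distance patterns in planar graphs.
arXiv:2608.07187, 2026.

\bibitem[KLN+26]{KLNPTV26}
K.~Kluk, H.~Le, W.~Nadara, M.~Pilipczuk, H.~Tierno, and Vinayak.
A polynomial coreset for furthest neighbor in planar metrics.
arXiv:2603.28100, 2026.

\bibitem[KZ25]{KZ25}
A.~Karczmarz and D.~W.~Zheng.
Subquadratic algorithms in minor-free digraphs: (weighted) distance oracles, decremental reachability, and more.
In \emph{SODA}, pages 4338--4351, 2025. arXiv:2410.12003.

\bibitem[LP19]{LP19}
J.~Li and M.~Parter.
Planar diameter via metric compression.
In \emph{STOC}, pages 152--163, 2019.

\bibitem[LW24]{LW24}
H.~Le and C.~Wulff-Nilsen.
VC set systems in minor-free (di)graphs and applications.
In \emph{SODA}, 2024. arXiv:2304.01790.

\bibitem[Meh88]{Mehlhorn88}
K.~Mehlhorn.
A faster approximation algorithm for the Steiner problem in graphs.
\emph{Information Processing Letters}, 27(3):125--128, 1988.

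\bibitem[Sau72]{Sauer72}
N.~Sauer.
On the density of families of sets.
\emph{Journal of Combinatorial Theory, Series A}, 13(1):145--147, 1972.

\bibitem[She72]{Shelah72}
S.~Shelah.
A combinatorial problem; stability and order for models and theories in infinitary languages.
\emph{Pacific Journal of Mathematics}, 41(1):247--261, 1972.

\bibitem[ZCZ26]{ZCZ26}
M.~Zhou, Y.~Cao, and Z.~Zhang.
Optimal online hitting set for disks via Delaunay graphs.
arXiv:2611.31034, 2026.

\end{thebibliography}
\end{document}
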